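\documentclass{article}
\usepackage{amssymb,amsmath,latexsym}
\allowdisplaybreaks
\usepackage{theorem}
\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problemgpf}{Problem I}
\renewcommand{\theproblemgpf}{}
\numberwithin{equation}{section}
\def\ri{\mathrm{i}}
\def\rIm{\mathrm{Im}\,}
\def\rRe{\mathrm{Re}\,}
\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\vG{\varGamma}
\def\bF{\mathbf{F}}
\def\ve{\varepsilon}
\def\pf{\noindent{\it Proof}. }
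\def\qed{\hfill $\Box$ \par\medskip}
\title{\bf The Classification of Gamma Product Formulas \\ for the Gauss Hypergeometric Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine all real data with $0<x<1$ for which ${}_2F_1(pw+a,qw+b;rw;x)$ admits a gamma product formula in $w$. Apart from elementary cases and the classical sums of Gauss and Bailey at $x=1/2$, there are exactly thirty-three primitive solutions up to symmetry. Three of them lie on the boundary region studied by Iwasaki and Kusakabe. The proof turns a gamma product formula into a trigonometric identity, which in most regions describes a partition of the integers into at most four arithmetic progressions.
\end{abstract}

\section{Introduction} \label{sec:intro}

We write $F(\alpha,\beta;\gamma;z)$ for the Gauss hypergeometric series. To a piece of data $\lambda=(p,q,r;a,b;x)\in\bR^6$ with $r\neq0$ and $0<x<1$ we attach the meromorphic function $f(w;\lambda):=F(pw+a,qw+b;rw;x)$. The following problem has been studied by Iwasaki \cite{I0,I1,I2} and by Iwasaki and Kusakabe \cite{IK}.

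\begin{problemgpf}
For which $\lambda$ is there a {\sl gamma product formula} (GPF)
\begin{equation} \label{eqn:GPF}
f(w;\lambda)=C\cdot d^w\cdot\frac{\vG(w+u_1)\cdots\vG(w+u_m)}{\vG(w+v_1)\cdots\vG(w+v_n)},
\end{equation}
with $C,d\in\bC^\times$ and $u_i,v_j\in\bC$?
\end{problemgpf}

Every nonzero rational function has this form, since $w+u=\vG(w+u+1)/\vG(w+u)$. A solution is {\sl elementary} if $f(w;\lambda)$ has only finitely many poles. The {\sl multiples} $(kp,kq,kr;a,b;x)$, $k\in\bN:=\bZ_{\ge1}$, of a solution are solutions, and a solution which is not a proper multiple is {\sl primitive}. The set of solutions is stable under the symmetries
\begin{equation} \label{eqn:sym}
\lambda\mapsto(q,p,r;b,a;x),\qquad \lambda\mapsto(r-p,r-q,r;-a,-b;x),
\end{equation}
the second being Euler's transformation. When $r>0$ they move any $\lambda$ into one of five regions:
\begin{gather*}
\cL:\ q=0; \qquad \cD:\ p,q>0,\ p+q\le r; \qquad \cE:\ q<0<p<r; \\
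\cF:\ p,q<0; \qquad \cG:\ q<0,\ r<p.
\end{gather*}
The line $\cL$ contains the segment $\cI:0<p<r$, which is a side of the central square $0<p,q<r$, and the half-line $\cJ:p<0$. For $\cI$ the best result so far is the following.

\begin{theorem}[Iwasaki and Kusakabe \cite{IK}] \label{thm:IK}
For a non-elementary solution in $\cI$ one has $b=1/2$, $s:=r/p\in\bZ_{\ge2}$, $sa\in\{0,\dots,s-2\}$ and $(s-1)^{s-1}x^s=s^s(1-x)^{s-1}$. The degree of $x$ tends to infinity with $s$, and exactly three primitive solutions have $\deg x\le2$.
\end{theorem}

This leaves infinitely many candidates undecided. In $\cD$, Iwasaki \cite[Theorem 2.3]{I2} proved that each triple $(p,q,r)$ with $p+q<r$ carries only finitely many solutions, without a bound on the triples. He also asked whether $\cF$ contains a solution with irrational $(p,q,r)$; see \cite[Remark 2.6]{I2}. Ebisu \cite{Ebisu} tabulated the evaluations that come from contiguous relations with small integer shifts, and Beukers and Forsg{\aa}rd \cite{BF} related such evaluations to Belyi maps.

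The purpose of this article is to solve Problem I for all data. Three of our tools come from \cite{I0,I2,IK}: the residues of $f(w;\lambda)$, duality and reciprocity combined with a connection formula, and the use of points where a series terminates. What we add is that Carlson's theorem makes the residue formula into an exact relation between $f$ and its dual. This relation implies a trigonometric identity which can be solved by hand. Contiguous matrices and degree estimates are not needed.

\section{Main Results} \label{sec:results}

The infinite families of non-elementary solutions come from Bailey's sum and Gauss's second sum \cite[\S2.8]{Erdelyi},
\begin{align}
F(\alpha,1-\alpha;\gamma;\tfrac12)&=\frac{\vG(\frac{\gamma}{2})\,\vG(\frac{\gamma+1}{2})}{\vG(\frac{\gamma+\alpha}{2})\,\vG(\frac{\gamma-\alpha+1}{2})}, \label{eqn:bailey}\\
F(2\gamma-1-b,b;\gamma;\tfrac12)&=\frac{\sqrt{\pi}\,\vG(\gamma)}{\vG(\gamma-\frac b2)\,\vG(\frac{b+1}{2})}. \label{eqn:gauss}
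\end{align}

\begin{theorem} \label{thm:main}
Up to the symmetries \eqref{eqn:sym}, the non-elementary solutions to Problem I are exactly the following.
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item $(p,-p,r;a,1-a;1/2)$, where $0\le p<r$ are integers of the same parity and $a\in\bR$, with $a\notin\bZ$ if $p=0$.
\item $(2r,0,r;-1-b,b;1/2)$, where $r\in\bN$ and $b\in\bR$ is neither an even integer nor a negative integer.
\item The multiples of the thirty-three solutions in Table $\ref{tab:sol}$.
\end{enumerate}
\end{theorem}

\begin{table}[t]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|c}
\hline
 & (p,q,r) & (a,b) & x\\ \hline
\cD & (1,1,4) & (0,\frac14),\ (0,\frac12),\ (\frac12,\frac14) & 8/9\\
 & (\frac12,\frac12,3) & (0,\frac12),\ (\frac23,\frac16) & 4/5\\
 & (2,2,6) & (0,\frac13) & (9-3\sqrt3)/4\\
 & (3,1,6) & (0,\frac16),\ (0,\frac12) & 4\sqrt5-8\\
 & (4,2,8) & (0,\frac14) & 12\sqrt2-16\\ \hline
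\cI & (1,0,3) & (0,\frac12),\ (\frac13,\frac12) & 3/4\\
 & (2,0,4) & (0,\frac12) & 2\sqrt2-2\\ \hline
\cF & (-1,-1,2) & (\frac{11}8,\frac98),\ (\frac54,\frac34),\ (\frac58,\frac78) & 1/9\\
 & (-\frac12,-\frac12,2) & (\frac98,\frac58),\ (\frac38,\frac78) & 1/5\\
 & (-2,-2,2) & (\frac53,\frac43) & (3\sqrt3-5)/4\\
 & (-3,-1,2) & (\frac94,\frac54),\ (\frac74,\frac34) & 9-4\sqrt5\\
 & (-4,-2,2) & (\frac52,\frac32) & 17-12\sqrt2\\ \hline
\cJ & (-1,0,2) & (\frac54,\frac12),\ (\frac34,\frac12) & 1/4\\
 & (-2,0,2) & (\frac32,\frac12) & 3-2\sqrt2\\ \hline
\cE & (1,-1,3) & (0,\frac12),\ (\frac13,\frac76) & 1/2\\
 & (2,-1,4) & (0,\frac12),\ (0,1) & (\sqrt5-1)/2\\
 & (1,-2,3) & (0,1),\ (\frac13,\frac43) & (3-\sqrt5)/2\\ \hline
\cG & (2,-1,1) & (-\frac53,\frac43) & 1/9\\
 & (\frac32,-\frac12,1) & (-\frac54,\frac34) & 1/4\\
 & (2,-2,1) & (-\frac32,\frac52) & (2-\sqrt3)/4\\ \hline
\end{array}
\]
\caption{The sporadic primitive solutions.} \label{tab:sol}
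\end{table}

\begin{theorem} \label{thm:elem}
Up to the symmetries \eqref{eqn:sym}, the elementary solutions are exactly the following, with any real $r\ne0$.
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item $q=0$ and $b\in\bZ_{\le0}$, except when $f(w;\lambda)\equiv0$. The exception occurs precisely when $b=-1$, $a=0$, $px=r$, or when $b$ is odd, $p=2r$, $a=-1-b$, $x=1/2$.
\item $(p,0,r;1-2p/r,2;r/p)$ with $p/r>1$, and $(2r,0,r;-1-b,b;1/2)$ with $b\in2\bN$.
\item $p=q=r/2$, $a\in\bZ$, $b\in1/2+\bZ$, with $x$ arbitrary.
\end{enumerate}
\end{theorem}

\begin{corollary} \label{cor:main}
Up to symmetry there are exactly three primitive non-elementary solutions on the boundary segment $\cI$ and exactly nine in the central square. In Theorem $\ref{thm:IK}$ only $s=2$ and $s=3$ occur. Every non-elementary solution has $2p,2q,r\in\bZ$ and $\deg x\le2$.
\end{corollary}

In $\cF$ the mere rationality of $f(w+1;\lambda)/f(w;\lambda)$ already implies a GPF (Lemma \ref{lem:balanced}). So Iwasaki's question has a negative answer in that weaker setting as well. The new content of the theorems is the completeness of the lists; we claim no novelty for the individual identities. Complex data and formulas with trigonometric factors are not treated.

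\begin{example}
For the solution $(4,2,8;0,1/4;12\sqrt2-16)$ put $\gamma=8w$. The two upper parameters are integers when $\gamma\equiv0\bmod2$ and $\gamma\equiv3\bmod4$ respectively. Together with the classes $1$ and $5$ modulo $8$, these partition $\bZ$. We shall see that every solution in $\cD\cup\cI$, other than the elementary ones, arises from such a partition.
\end{example}

\begin{remark}
The second formula of \cite[Table 1]{I0} has $p=q=r=3$ and $x=1/9$, and is not in our list. It cannot hold as printed: by Euler's transformation its left side grows like $(9/8)^{3w}$, while its right side grows like $(27/16)^w$.
\end{remark}

The article is organized as follows. Growth estimates are collected in \S\ref{sec:growth}. The exact duality relation and the trigonometric identity are derived in \S\ref{sec:dual}. The identity is solved region by region in \S\ref{sec:class}. In \S\ref{sec:exist} we check that the remaining candidates are solutions and finish the proofs.

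\section{Growth in a Half-Plane} \label{sec:growth}

From now on we replace $w$ by $w/r$ and $(p,q)$ by $(p/r,q/r)$, and put
\[
\alpha:=pw+a,\qquad \beta:=qw+b,\qquad \delta:=w-\alpha-\beta,\qquad f(w):=F(\alpha,\beta;w;x).
\]
The five regions are then those of \S\ref{sec:intro} with $r=1$. We say that $f$ has an {\sl $r$-GPF} if $f(rw)$ has the form \eqref{eqn:GPF}. The {\sl dual} function $f^*$ is defined by
\[
f^*(2-w):=F(1-\alpha,1-\beta;2-w;x).
\]
It belongs to the data $(p,q;1-2p-a,1-2q-b;x)$, as in \cite{I2}. We write $y:=\rIm w$.

\subsection{Tame Functions}

Let $\cT_+$ be the ring of meromorphic functions $h$ on $\bC$ which are holomorphic on some half-plane $\rRe w\ge w_0>0$ and satisfy there, for every $\ve>0$, a bound
\[
|h(w)|\le K_\ve\exp(K_\ve\,\rRe w+\ve|y|).
\]
Put $\cT_-:=\{h(-w)\mid h\in\cT_+\}$. A {\sl trigonometric polynomial} is a finite sum $\sum c_\mu e^{\ri\mu w}$ with real {\sl frequencies} $\mu$.

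\begin{lemma} \label{lem:carlson}
Let $P,Q$ be trigonometric polynomials and $h\in\cT_\pm$.
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item If $Q$ does not vanish on all of $\bZ$ and $P=Qh$ at all integers $w$ with $\pm w$ large, then $h$ is constant and $P=Qh$ on $\bZ$.
\item If $Q\not\equiv0$ and $P\equiv Qh$, then $h$ is constant.
\end{enumerate}
\end{lemma}

\pf We use Carlson's theorems \cite[\S\S5.8--5.81]{Titchmarsh}. A holomorphic function of exponential type on a closed right half-plane is zero if it decays exponentially on the boundary line. It is also zero if it is $O(e^{k|y|})$ on that line with $k<\pi$ and vanishes at all large integers.

Let $h\in\cT_+$. In (1) we may reduce all frequencies to $[-\pi,\pi)$. Then $\sum_k h_ke^{\ri\mu_kw}$ vanishes at large integers, where $\mu_1<\mu_2<\cdots$, $h_k=P_k-Q_kh$, and some constant $Q_k$ is nonzero. After centering the frequencies, the second theorem shows that the sum vanishes identically. Solving for $h_1$, we see that $h_1e^{-\ri\eta w}$ decays exponentially at both ends of a vertical line if $\eta>0$ is small. So $h_1=0$, and by induction all $h_k=0$. This proves (1), and (2) follows after rescaling $w$. \qed

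A {\sl right product} is a function
\[
\Pi(w)=Ce^{\kappa w}\prod_i\vG(k_iw+u_i)^{e_i},\qquad C\ne0,\quad \kappa\in\bR,\quad k_i>0,\quad e_i=\pm1,\quad \sum_i e_ik_i=0,
\]
and $\Pi(-w)$ is then a {\sl left product}. Stirling's formula gives $\Pi(w)\sim C'd^ww^\sigma$ in a right half-plane, with $d>0$. Hence $\Pi^{\pm1}\in\cT_+$. The reflection formula gives
\begin{equation} \label{eqn:reflect}
\Pi=T\cdot\Pi^-,\qquad T:=\prod_i\{\sin\pi(k_iw+u_i)\}^{-e_i}.
\end{equation}
Here $\Pi^-$ is a left product, and $\Pi^-(w)\sim C''d^w|w|^\sigma$ as $w\to-\infty$, with the same $d$ and $\sigma$. The factor $T$ has finite nonzero limits as $y\to\pm\infty$.

\subsection{The Differential Equation}

Put $\tau:=\log\{z/(1-z)\}$ and $\chi(z):=z^{(w-1)/2}(1-z)^{-\delta/2}F(\alpha,\beta;w;z)$. The hypergeometric equation becomes $\chi_{\tau\tau}=V\chi$, where
\[
V=\tfrac14\{(w-1)(1-z)+\delta z\}^2+\{\alpha\beta-\tfrac12(\alpha+\beta-1)\}z(1-z)=\tfrac14w^2\Delta(z)+O(|w|)
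\]
uniformly on $0\le z\le1$, and
\[
\Delta(z):=\{1-(p+q)z\}^2+4pq\,z(1-z).
\]
The discriminant of $\Delta$ is $16pq(1-p)(1-q)$.

\begin{lemma} \label{lem:ode}
The function $f$ is of exponential type on $\rRe w\ge1$. Moreover:
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item If $\Delta\ge0$ on $[0,x]$, then $f\in\cT_+$.
\item If $\Delta<0$ somewhere in $(0,x)$, then $f$ has arbitrarily large real zeros.
\item If $\Delta>0$ on $[0,x)$ and $x$ is not a multiple zero of $\Delta$, then $f(w)>0$ for large real $w$. For each $x_1\in(0,x)$ there is $\eta>0$ such that $\chi(x)\ge e^{\eta w}\chi(x_1)>0$ for large real $w$.
\end{enumerate}
\end{lemma}

\pf For $\rRe w\ge1$ and $k\ge0$ we have $|\alpha+k|\le K|w+k|$ with a fixed $K$. Hence $|F(\alpha,\beta;w;z)|\le(1-K|z|)^{-|\beta|}$ for $|z|<1/K$. Given $\ve>0$, the series and its $z$-derivative are therefore $O(e^{\ve|w|})$ at a small fixed $z_0>0$. The vector $Y={}^t(\chi,\chi_\tau/w)$ satisfies
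\[
Y_\tau=\{wM(z)+O(1)\}Y,\qquad M:=\begin{pmatrix}0&1\\ \Delta/4&0\end{pmatrix},
\]
so Gronwall's inequality on $[z_0,x]$ shows that $f$ is of exponential type.

(1) The eigenvalues of $M(z)$ are real. Given $\ve'>0$, each $M(z)$ is thus within $\ve'$ of a self-adjoint matrix for a suitable Hermitian norm. By compactness we can cut $[z_0,x]$ into finitely many intervals, on each of which one such norm works. On each interval
\[
(\log\|Y\|)_\tau\le K'\,\rRe w+\ve'|y|+K'.
\]
Taking $\ve'$ small compared with the $\tau$-length of $[z_0,x]$ gives the required bound.

(2) By Sturm's comparison theorem, the number of zeros of $F(\alpha,\beta;w;z)$ in $0<z<x$ tends to infinity as $w\to+\infty$. These zeros are simple, and the value at $z=0$ is $1$. So their number is constant on any interval of $w$ on which $f$ has no zero.

(3) Since $\Delta(z)\ge\eta_0(x-z)$ with $\eta_0>0$, we have $V>0$ for $z\le x-K_1/w$. There $\chi$ is positive, increasing and convex in $\tau$. On $[x_1,(x_1+x)/2]$ we have $V\ge\eta_1w^2$, so $\chi$ gains an exponentially large factor. On $[x-K_1/w,x]$ we have $V\ge-K_2w$, and comparison with a cosine shows that $\chi$ loses at most a factor $2$. \qed

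\begin{lemma} \label{lem:balanced}
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item Let $r>0$. Then $f$ has an $r$-GPF if and only if $f(w+r)/f(w)$ is rational and $\Delta\ge0$ on $[0,x]$. In this case $f$ is a right product with all $k_i=1/r$, and $f^*\in\cT_+$.
\item If $f$ has an $r$-GPF with $r<0$, then $f$ is a rational function times an exponential.
\end{enumerate}
\end{lemma}

\pf (1) Necessity follows from Lemma \ref{lem:ode}.(2). Conversely, under the two conditions $f,f^*\in\cT_+$, and we can write
\[
f=P\cdot\Pi,\qquad \Pi=e^{\kappa w}\prod_{i=1}^m\vG(w/r+u_i)\Big/\prod_{j=1}^n\vG(w/r+v_j),
\]
where $\kappa\in\bR$ and $Pe^{-\ri\mu w}$ has period $r$ for some real $\mu$. The function $P$ is holomorphic in a right half-plane, hence entire. It grows at most exponentially in vertical strips, so it is a trigonometric polynomial. Since $|P(w_0+\ri y)P(w_0-\ri y)|$ is bounded below for large $y$, the bound for $f$ on a vertical line gives $m\ge n$. The bound on the real axis gives $m\le n$. Thus $P=f/\Pi\in\cT_+$, and $P$ is constant by Lemma \ref{lem:carlson}.(2).

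(2) Pairs of gamma factors with $u_i-v_j\in\bZ$ give rational functions; remove them. A remaining factor in the numerator would create poles with arbitrarily large real part. A remaining factor in the denominator would then make $f$ grow faster than exponentially along a horizontal half-line. Both contradict Lemma \ref{lem:ode}. \qed

\section{Duality and a Trigonometric Identity} \label{sec:dual}

We assume that the data lies in one of the five regions and that $f$ has an $r$-GPF with $r>0$. Such a solution is called {\sl regular} unless one of the following holds.
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item[(a)] One of $\alpha$, $\beta$, $w-\alpha$, $w-\beta$ is a constant in $\bZ_{\le0}$.
\item[(b)] $p=q=1/2$ and $a\pm b\in1/2+\bZ$.
\item[(c)] $f^*\equiv0$.
\end{enumerate}
With $\bF:=F/\vG(\gamma)$, consider the entire functions of $w$
\[
A:=\bF(\alpha,\beta;w;x),\qquad A^*:=x^{1-w}(1-x)^\delta\,\bF(1-\alpha,1-\beta;2-w;x).
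\]
By Euler's transformation $A^*=x^{1-w}\bF(1+\alpha-w,1+\beta-w;2-w;x)$. Comparing the series we find
\begin{subequations}
\begin{alignat}{2}
A&=(\alpha)_{1-w}(\beta)_{1-w}\,A^*, &\qquad& w\in\bZ_{\le0}, \label{eqn:int1}\\
A^*&=(1-\alpha)_{w-1}(1-\beta)_{w-1}\,A, && w\in\bZ_{\ge2}. \label{eqn:int2}
\end{alignat}
\end{subequations}
At integers $w$ with $|w|$ large we have $(\alpha)_{1-w}=S_\alpha G_\alpha$ for $w<0$ and $(1-\alpha)_{w-1}=S_\alpha G^*_\alpha$ for $w>0$, where the factors are as follows.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c}
 & S_\alpha & G_\alpha & G_\alpha^* & 1/(G_\alpha G_\alpha^*)\\ \hline
p\le0 & 1 & \frac{\vG(1+\alpha-w)}{\vG(\alpha)} & \frac{\vG(w-\alpha)}{\vG(1-\alpha)} & \frac{\sin\pi(w-\alpha)}{\sin\pi\alpha}\\
0<p<1 & \sin\pi\alpha & \frac{\vG(1+\alpha-w)\vG(1-\alpha)}{\pi} & \frac{\vG(w-\alpha)\vG(\alpha)}{\pi} & \sin\pi\alpha\,\sin\pi(w-\alpha)\\
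p\ge1 & \cos\pi w & -\frac{\vG(1-\alpha)}{\vG(w-\alpha)} & -\frac{\vG(\alpha)}{\vG(1+\alpha-w)} & \frac{\sin\pi\alpha}{\sin\pi(w-\alpha)}
\end{array}
\]
We use the same notation for $\beta$, and put $S:=S_\alpha S_\beta$, $G:=G_\alpha G_\beta$, $G^*:=G_\alpha^*G_\beta^*$.

For a regular solution $G\not\equiv0$, because (a) fails. The frequencies of $S$ lie in $[-\pi,\pi]$, and $S$ does not vanish on all of $\bZ$. The last claim is clear unless $p+q=1$ in $\cD$. In that case $2S=\cos\pi\{(p-q)w+a-b\}-(-1)^w\cos\pi(a+b)$ on $\bZ$, and this vanishes identically only in case (b).

\subsection{The Exact Relation}

\begin{proposition} \label{prop:exact}
A regular solution is non-elementary and has $r\in\bN$. Its dual $f^*$ is a right product, and there is a constant $c$ such that
\begin{equation} \label{eqn:exact}
A=S_0\,G\,A^*,\qquad S_0:=S+c\sin\pi w,
\end{equation}
for all $w$. The factor $T$ of $f$ in \eqref{eqn:reflect} is a nonzero constant multiple of $S_0/\sin\pi w$.
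\end{proposition}

\pf Write $f=T\,\Pi^-$ by Lemma \ref{lem:balanced}. The function $T$ has period $r$ and is bounded for large $|y|$. Far to the left its poles are those of $f$, so they are simple and lie at integers. Hence either $T$ is constant, or $r\in\bN$ and all poles of $T$ are simple and integral. In both cases $T\sin\pi w$ is entire, periodic and $O(e^{\pi|y|})$. So it is a trigonometric polynomial with frequencies in $[-\pi,\pi]$.

We have $A=T\sin\pi w\cdot\vG(1-w)\Pi^-/\pi$. Thus \eqref{eqn:int1} says that $T\sin\pi w=S\,h$ at large negative integers, where
\begin{equation} \label{eqn:h}
h:=\frac{\Lambda(w)\,f^*(2-w)}{\Pi^-(w)},\qquad \Lambda(w):=\frac{\pi\,G\,x^{1-w}(1-x)^\delta}{\vG(1-w)\,\vG(2-w)}.
\end{equation}
Since $\Lambda$ is a left product, $h\in\cT_-$. By Lemma \ref{lem:carlson}, $h$ is a constant, and it is nonzero because (c) fails. So $f^*$ is a right product. The trigonometric polynomial $h^{-1}T\sin\pi w-S$ vanishes on $\bZ$ and has frequencies in $[-\pi,\pi]$. It is therefore a multiple of $\sin\pi w$, which gives \eqref{eqn:exact}. Finally $S$ is nonzero at some integer, so $T$ has poles. Hence $r\in\bN$ and $f$ has infinitely many poles. \qed

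\begin{proposition} \label{prop:trig}
Take a regular solution with $p\ne0,1$, and with $b\notin\bZ$ if $q=0$. Then there is a constant $c^*$ such that
\begin{equation} \label{eqn:exact2}
A^*=(S+c^*\sin\pi w)\,G^*A,\qquad S_0\,(S+c^*\sin\pi w)=\frac{1}{GG^*}.
\end{equation}
Consequently, if $p<1$ then
\begin{equation} \label{eqn:trig1}
(c+c^*)S+cc^*\sin\pi w=\frac{S^2\sin\pi\delta}{\sin\pi\alpha\,\sin\pi\beta},
\end{equation}
and $cc^*\ne0$ when $p+q<1$. If $p>1$ then, for some constants $K\ne0$ and $v$,
\begin{equation} \label{eqn:trig2}
\sin\pi(\alpha-\beta)=K\sin\pi\beta\,\sin\pi(w-\alpha)\,\sin\pi(w+v).
\end{equation}
\end{proposition}

\pf By \eqref{eqn:exact} we have $S_0^*:=1/(GG^*S_0)=A^*/(G^*A)$. This function is holomorphic in a right half-plane, and by \eqref{eqn:int2} it equals $S$ at large integers. So $H:=(S_0^*-S)/\sin\pi w$ is holomorphic in a right half-plane. For large $|y|$ we have $|S_0|\asymp e^{\pi|y|}$ and $|GG^*|^{-1}\asymp e^{2\pi|y|}$. Hence $|S_0^*|\asymp e^{\pi|y|}$, and $H$ is bounded there.

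Write $H=P/Q$ with trigonometric polynomials $P$ and $Q$. Dirichlet's approximation theorem gives $t_k\to+\infty$ with $e^{\ri\mu t_k}\to1$ for all their frequencies $\mu$. Then $H(w\pm t_k)\to H(w)$ locally uniformly away from the zeros of $Q$. Using $+t_k$ and the maximum principle we see that $H$ is entire. Choose a line $\rRe w=w_1$ free of zeros of $Q$. The maximum principle on rectangles with sides $\rRe w=w_1\pm t_k$ shows that $H$ is bounded. So $H$ is a constant $c^*$, which proves \eqref{eqn:exact2}.

If $p<1$, the table gives
\[
\frac1{GG^*}=S^2\,\frac{\sin\pi(w-\alpha)\sin\pi(w-\beta)}{\sin\pi\alpha\,\sin\pi\beta}=S^2\Big(1+\frac{\sin\pi w\,\sin\pi\delta}{\sin\pi\alpha\,\sin\pi\beta}\Big),
\]
whence \eqref{eqn:trig1}. If also $p+q<1$, then $S=o(e^{\pi|y|})$, and so $c,c^*\ne0$. If $p>1$, then
\[
\frac1{GG^*}=\frac{\sin\pi\alpha\,\sin\pi(w-\beta)}{\sin\pi(w-\alpha)\sin\pi\beta}=1+\frac{\sin\pi w\,\sin\pi(\alpha-\beta)}{\sin\pi(w-\alpha)\sin\pi\beta}.
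\]
This gives \eqref{eqn:trig2} with $(c+c^*)\cos\pi w+(cc^*-1)\sin\pi w$ in place of $K\sin\pi(w+v)$. That factor must grow in both vertical directions, so it has the stated form. \qed

\subsection{The Argument and the Scale}

For a regular solution write $f\sim Cd^ww^\sigma$ and $f^*\sim C_*d_*^ww^{\sigma_*}$ as $w\to+\infty$. Put $\rho(p):=|p|^p|1-p|^{1-p}$, with $0^0=1$. Letting $w\to-\infty$ in \eqref{eqn:h}, where $h$ is constant, and using Stirling's formula, we get
\begin{gather}
d\,d_*=\frac{(1-x)^{1-p-q}}{x\,\rho(p)\rho(q)}, \label{eqn:dd}\\
\sigma-\sigma_*=b-\tfrac12\quad(q=0,\ p\ne0,1),\qquad \sigma-\sigma_*=a+b-1\quad(p=q=0). \label{eqn:sigma}
\end{gather}

\begin{lemma} \label{lem:unique}
Suppose that $q\ne0$ or $p\le1$. Then case {\rm (c)} does not occur, and for given $(p,q;a,b)$ at most one $x$ yields a regular solution.
\end{lemma}

\pf The polynomial $\Delta$ has no multiple zero in $(0,1)$. By Lemma \ref{lem:balanced}, Lemma \ref{lem:ode}.(3) therefore applies to every solution and to its dual. In particular $f^*\not\equiv0$. Let $\chi^*$ be the function $\chi$ of the dual data. If $x$ yields a regular solution, then \eqref{eqn:dd} gives
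\[
w^{-1}\log\{\chi(x)\chi^*(x)\}\to-\log\{\rho(p)\rho(q)\}\qquad(w\to+\infty).
\]
The limit does not depend on $x$. By Lemma \ref{lem:ode}.(3), it cannot be attained at two values $x_1<x$. \qed

\begin{lemma} \label{lem:scale}
For a regular solution, $f$ has an $r'$-GPF if and only if $r'\in\bN$ and $S(w+r')=(-1)^{r'}S(w)$.
\end{lemma}

\pf Negative $r'$ are excluded by Lemma \ref{lem:balanced}.(2). The condition says that $c+S/\sin\pi w$ has period $r'$, so it is necessary by Proposition \ref{prop:exact}. Conversely, suppose that $T$ has period $r'$. Its zeros and poles form finitely many classes modulo $r'$. Dividing $f$ by suitable factors $\vG(w/r'+u)^{\pm1}$ leaves a meromorphic function of order at most one with finitely many zeros and poles. By Hadamard's theorem this is a rational function times an exponential. \qed

\section{Solving the Identity} \label{sec:class}

\subsection{The Line $q=0$}

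We first deal with cases (a) and (c). Up to symmetry, (a) means $q=0$ and $b\in\bZ_{\le0}$.

\begin{lemma} \label{lem:null}
Let $q=0$ and $b=-n\in\bZ_{\le0}$. Then $f\equiv0$ if and only if either $n=1$, $a=0$, $px=1$, or $n$ is odd, $p=2$, $a=n-1$, $x=1/2$.
\end{lemma}

\pf The cases $n\le1$ are clear, and the second condition is sufficient by \eqref{eqn:gauss}. Suppose $n\ge2$ and $f\equiv0$. The polynomial $(w)_nf(w)/n!$ is the coefficient of $X^n$ in $\prod_{i=1}^3(1-z_iX)^{e_i}$, where
\[
(z_1,z_2,z_3)=(0,1,1-x),\qquad (e_1,e_2,e_3)=(w+n-1,\,\alpha-w,\,-\alpha).
\]
Since $\sum e_i=n-1$, this coefficient is, up to sign, the residue of $\prod(t-z_i)^{e_i}dt$ at infinity. So we may translate the $z_i$ to have sum zero. Then $z_i^3=\mu z_i+\nu$ with $\nu=z_1z_2z_3$. The product equals $\exp(-\sum_{k\ge1}\pi_kX^k/k)$, where $\pi_k:=\sum e_iz_i^k$ has degree at most one in $w$, $\pi_0=n-1$, and $\pi_{k+3}=\mu\pi_{k+1}+\nu\pi_k$.

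The coefficient of $w^n$ shows that $\pi_1$ is constant, that is, $px=1$. Then $\pi_3$ is constant, while $\pi_2$ is not, by Vandermonde's determinant. The coefficient of $w^{\lfloor n/2\rfloor}$ shows that $n=2m+1$ is odd and that $\pi_1=0$. Now only the monomials $\pi_3\pi_2^{m-1}$ and $\pi_5\pi_2^{m-2}$ contribute to $w^{m-1}$. They give a nonzero multiple of $\nu\{2m/3-2(m-1)/5\}$. Hence $\nu=0$, so $x=1/2$ and $p=2$. Finally $\pi_1=0$ reads $e_1=e_2$, that is, $a=n-1$. \qed

\begin{lemma} \label{lem:c}
A solution in case {\rm (c)} belongs to Theorem $\ref{thm:elem}.(2)$.
\end{lemma}

\pf By Lemma \ref{lem:unique} we have $q=0$ and $p>1$. At large integers $A\ne0$ and $(1-\alpha)_{w-1}\ne0$, so \eqref{eqn:int2} forces $1-b\in\bZ_{\le0}$. Now apply Lemma \ref{lem:null} to the dual data. \qed

\begin{lemma} \label{lem:line1}
A regular solution with $q=0$ and $p\le1$ has either $p=0$, $a+b=1$, $x=1/2$, or $p\ne0,1$ and $b=1/2$.
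\end{lemma}

\pf We claim that $f(w)\to(1-px)^{-b}$ as $w\to+\infty$. For $b>0$, substitute $t=u/w$ in
\[
f(w)=\frac{\vG(w)}{\vG(b)\vG(w-b)}\int_0^1t^{b-1}(1-t)^{w-b-1}(1-xt)^{-\alpha}\,dt.
\]
Dominated convergence applies because $(1-t)(1-xt)^{-p}\le1-(1-x)t$. The other values of $b$ are reached by Gauss's relation for $F_b:=F(\alpha,b;w;x)$,
\begin{equation} \label{eqn:contig}
(w-b)F_{b-1}+\{2b-w+(\alpha-b)x\}F_b+b(x-1)F_{b+1}=0.
\end{equation}
The claim also applies to $f^*$. So $d=d_*=1$ and $\sigma=\sigma_*=0$. Equation \eqref{eqn:dd} gives $x=1/2$ if $p=0$, and the impossible value $x=1$ if $p=1$. The rest follows from \eqref{eqn:sigma}. \qed

\begin{lemma} \label{lem:line2}
A regular solution with $q=0$ and $p>1$ has $p=2$, $a=-1-b$ and $x=1/2$.
\end{lemma}

\pf Here $S_0=\cos\pi w+c\sin\pi w$. It grows in both vertical directions, so its zeros form a coset of $\bZ$, different from $\bZ$. Relation \eqref{eqn:exact} reads
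\begin{equation} \label{eqn:line}
A=-S_0\,\frac{\vG(1-\alpha)\,\vG(1+b-w)}{\vG(w-\alpha)\,\vG(b)}\,A^*.
\end{equation}
We first show that $p=2$, that $a+b\in\bZ$, and that $\alpha\in\bZ$ at the zeros of $S_0$.

If $b\notin\bZ$, comparing frequencies in \eqref{eqn:trig2} gives $p=2$, and putting $w=-a$ gives $a+b\in\bZ$. Then $S_0S_0^*=1/(GG^*)$ is a constant multiple of $\sin\pi\alpha$.

If $b\in\bN$, then $f^*$ is rational. By \eqref{eqn:line} and the reflection formula, $f$ is a right product times $S_0\sin\pi(w-\alpha)/\sin\pi\alpha$. This quotient is constant by Lemma \ref{lem:carlson}.(2). Again the frequencies give $p=2$, and $w=-a$ gives $a\in\bZ$.

Thus the zeros of $S_0$ are either all points with $\alpha$ even or all points with $\alpha$ odd. At such a point $w\notin\bZ$ and $w-b\equiv\alpha-w\not\equiv0\bmod\bZ$. If moreover $\alpha\le0$, then \eqref{eqn:line} gives $f(w)=0$. As the series equals $1$ for $\alpha=0$, the odd case must hold. So, with $w_1$ the point where $\alpha=-1$,
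\[
F(-1,b;w_1;x)=F(-3,b;w_1-1;x)=0.
\]
The first equation gives $w_1=bx$. The second then becomes $bx(1-x)(1-2x)=0$. Hence $x=1/2$, $w_1=b/2$ and $a=-1-b$. \qed

\subsection{The Connection Formula}

In this subsection and the next two we consider regular solutions with $p<1$ and $(p,q)\ne(0,0)$. By Lemma \ref{lem:line1} we have $b=1/2$ if $q=0$, so Proposition \ref{prop:trig} applies. Introduce the entire functions
\begin{align*}
B&:=\bF(\alpha,\beta;1-\delta;1-x),\\
B^*&:=(1-x)^\delta\,\bF(w-\alpha,w-\beta;1+\delta;1-x)=x^{1-w}(1-x)^\delta\,\bF(1-\alpha,1-\beta;1+\delta;1-x).
\end{align*}
The connection formula \cite[(15.8.4)]{DLMF} gives
\begin{align*}
\frac{\sin\pi w}{\pi}\,B&=\frac{A}{\vG(1+\alpha-w)\vG(1+\beta-w)}-\frac{A^*}{\vG(\alpha)\vG(\beta)},\\
\frac{\sin\pi w}{\pi}\,B^*&=\frac{A}{\vG(1-\alpha)\vG(1-\beta)}-\frac{A^*}{\vG(w-\alpha)\vG(w-\beta)}.
\end{align*}
Substituting \eqref{eqn:exact} in the first and \eqref{eqn:exact2} in the second, we obtain
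\begin{equation} \label{eqn:B}
B=\frac{\pi c\,A^*}{S\,\vG(\alpha)\vG(\beta)},\qquad B^*=-\frac{\pi c^*A}{S\,\vG(1-\alpha)\vG(1-\beta)}.
\end{equation}

\begin{lemma} \label{lem:diag}
There is no regular solution in $\cD$ with $p+q=1$.
\end{lemma}

\pf Here $\delta$ is constant, and \eqref{eqn:trig1} reads $cc^*\sin\pi w=S(\sin\pi\delta-c-c^*)$. Evaluating at an integer where $S\ne0$ shows that the last factor vanishes. So $cc^*=0$, and $B\equiv0$ or $B^*\equiv0$. But both are positive for large real $w$. Indeed, fix $k_0>|\delta|$. All terms of index $k\ge k_0$ in their series are positive, and the term of index $k_0$, of degree $2k_0$ in $w$, outweighs the preceding ones. \qed

\subsection{The Regions $\cD$, $\cI$, $\cF$ and $\cJ$}

If $\bZ$ is partitioned into arithmetic progressions, then the reciprocals of the moduli sum to $1$, and no two moduli are coprime. For three progressions the moduli are thus $(3,3,3)$ or $(2,4,4)$.

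\begin{lemma} \label{lem:cover}
Let $p>0$, $q\ge0$, $p+q<1$, with $b=1/2$ if $q=0$. Assume that
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item[{\rm (i)}] $\sin\pi w=\sin\pi\alpha\,\sin\pi\beta\,(k_1\sin\pi\delta+k_0)$ for some constants $k_0,k_1$;
\item[{\rm (ii)}] $w\in\bZ_{\le0}$ wherever $\alpha$ or $\beta$ equals $0$, and $w\in\bZ_{\ge2}$ wherever $\alpha$ or $\beta$ equals $1$.
\end{enumerate}
Then, up to exchanging $\alpha$ and $\beta$, $(p,q;a,b)$ is one of the twelve entries for $\cD$ and $\cI$ in Table $\ref{tab:sol}$.
\end{lemma}

\pf By (ii), $\alpha=(w+j)/s$ with integers $0\le j\le s-2$. If $q>0$, then likewise $\beta=(w+k)/t$ with $0\le k\le t-2$. In (i) we have $k_1\ne0$ by growth. The zeros of the last factor are simple, so they form two progressions with common difference $u=2/(1-p-q)$. Since the zeros of $\sin\pi w$ are simple, $\bZ$ is partitioned into progressions with moduli $s,t,u,u$, where $t$ is omitted if $q=0$.

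If $q=0$, then $s=3$ or $s=2$. This gives the three entries for $\cI$.

Let $q>0$ and $s\le t$. The integer solutions of $1/s+1/t+2/u=1$ are
\[
(4,12,3),\ (6,6,3),\ (3,6,4),\ (4,4,4),\ (3,3,6),\ (2,3,12),\ (2,4,8),\ (2,6,6),\ (2,10,5).
\]
Discard those with two coprime members. In the others, the classes $-j\bmod s$ and $-k\bmod t$ must be disjoint. For $(6,6,3)$ they must also make up one class modulo $3$. Up to exchange this leaves
\[
\begin{array}{c|ccccc}
(s,t)&(4,4)&(6,6)&(3,3)&(2,6)&(2,4)\\ \hline
(j,k)&(0,1),(0,2),(2,1)&(0,3),(4,1)&(0,1)&(0,1),(0,3)&(0,1)
\end{array}
\]
which are the nine entries for $\cD$. \qed

\begin{proposition} \label{prop:DF}
For a regular solution in $\cD\cup\cI\cup\cF\cup\cJ$, the quadruple $(p,q;a,b)$ appears in Table $\ref{tab:sol}$, up to symmetry.
\end{proposition}

\pf By Lemma \ref{lem:diag} we have $p+q<1$, so $cc^*\ne0$.

In $\cD\cup\cI$ we have $S=\sin\pi\alpha\sin\pi\beta$, and \eqref{eqn:trig1} is condition (i). By \eqref{eqn:B}, both $\vG(\alpha)\vG(\beta)A$ and $\vG(1-\alpha)\vG(1-\beta)A^*$ are entire. Where $\alpha$ or $\beta$ is $0$, the value $A=1/\vG(w)$ must therefore vanish. Where $\alpha$ or $\beta$ is $1$, the value $A^*$, a nonzero multiple of $1/\vG(2-w)$, must vanish. This is condition (ii).

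In $\cF\cup\cJ$ we have $S=1$. We pass to the {\sl reciprocal} parameters of \cite{I2},
\[
(\check\alpha,\check\beta,\check w):=(1-\alpha,\,1-\beta,\,1+\delta),\qquad \check\delta=w-1.
\]
Then \eqref{eqn:trig1} is condition (i) for these parameters. By \eqref{eqn:B}, $B^*$ vanishes where $\check\alpha$ or $\check\beta$ is $0$, and there it is a nonzero multiple of $1/\vG(\check w)$. Similarly $B$ vanishes where $\check\alpha$ or $\check\beta$ is $1$, and there it equals $1/\vG(2-\check w)$. So (ii) holds as well. The entries for $\cF$ and $\cJ$ in Table \ref{tab:sol} are the reciprocals of those for $\cD$ and $\cI$, in the same order. \qed

\subsection{The Region $\cE$}

\begin{proposition} \label{prop:E}
For a regular solution in $\cE$, either $\alpha+\beta\equiv1$, or $(p,q;a,b)$ is one of the six entries for $\cE$ in Table $\ref{tab:sol}$.
\end{proposition}

\pf The forms $\ell_1:=\alpha$, $\ell_2:=w-\alpha$, $\ell_3:=1-\beta$ have positive slopes $n_1,n_2,n_3$. We have $w=\ell_1+\ell_2$, $1+\delta=\ell_2+\ell_3$ and $S=\sin\pi\ell_1$. Dividing \eqref{eqn:trig1} by $\sin\pi\ell_1\sin\pi\ell_2$ gives
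\[
\frac{c+c^*}{\sin\pi\ell_2}+cc^*(\cot\pi\ell_1+\cot\pi\ell_2)=-(\cot\pi\ell_2+\cot\pi\ell_3).
\]
Letting $y\to\infty$ we find $cc^*=-1$. Hence
\begin{equation} \label{eqn:E}
(c+c^*)\sin\pi\ell_1\,\sin\pi\ell_3=\sin\pi\ell_2\,\sin\pi(\ell_3-\ell_1).
\end{equation}
Relations \eqref{eqn:B} become
\[
\vG(\ell_3)B^*=-c^*\vG(\ell_1)A,\qquad \vG(1-\ell_3)B=c\,\vG(1-\ell_1)A^*.
\]
Consider the following statement.
\begin{quote}
$(*)_i$\quad Where $\ell_i=0$, another $\ell_j$ lies in $\bZ_{\le0}$. Where $\ell_i=1$, another $\ell_j$ lies in $\bZ_{\ge1}$.
\end{quote}
At $\ell_1=0$ we have $A=1/\vG(\ell_2)$, and at $\ell_3=0$ the value $B^*$ is a nonzero multiple of $1/\vG(\ell_2)$. At $\ell_1=1$ and at $\ell_3=1$ the values $A^*$ and $B$, respectively, are nonzero multiples of $1/\vG(1-\ell_2)$. Comparing poles proves $(*)_1$ and $(*)_3$.

At $\ell_2=0$ we have $A=(1-x)^{-\beta}/\vG(\ell_1)$ and $B^*=(1-x)^{-\beta}/\vG(\ell_3)$. At $\ell_2=1$ we have $A^*=x^{-\alpha}/\vG(1-\ell_1)$ and $B=x^{-\alpha}/\vG(1-\ell_3)$. So a failure of $(*)_2$ gives $c^*=-1$ or $c=1$, and hence $c+c^*=0$.

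Suppose $c+c^*=0$. By \eqref{eqn:E}, $\ell_1-\ell_3$ is a constant integer $m$. If $m\ge1$, then $(*)_3$ gives $\ell_2\le0$ at the point $\ell_1=m$, while $(*)_1$ gives $\ell_2\ge1$ at the point $\ell_1=1$. This is impossible, as $\ell_1$ and $\ell_2$ increase together. The case $m\le-1$ is symmetric. So $m=0$, that is, $\alpha+\beta\equiv1$.

Suppose $c+c^*\ne0$. Compare frequencies in \eqref{eqn:E}, with $e:=|n_1-n_3|$. If $e=0$, then $n_2=2n_1$. If $e>0$, then $n_2+e=n_1+n_3$ and $|n_2-e|=e$. So $n_1:n_2:n_3$ is $1:2:1$, $2:2:1$ or $1:2:2$.

Let $I_i$ be the real interval $0\le\ell_i\le1$. By $(*)_1$--$(*)_3$, the largest left endpoint is shared by two of these intervals, and so is the smallest right endpoint. Hence one interval is contained in the other two. For $1:2:1$ this is $I_2$, which shares one endpoint with $I_1$ and the other with $I_3$. For $2:2:1$ we get $I_1=I_2\subset I_3$, and $(*)_3$ shows that $I_1$ is one half of $I_3$. The last case is symmetric. Therefore $(\ell_1,\ell_2,\ell_3)$ is one of
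\begin{equation} \label{eqn:six}
\begin{array}{lll}
(\ell,\,2\ell,\,\ell+\frac12), & (2\ell-1,\,2\ell-1,\,\ell), & (\ell,\,2\ell,\,2\ell),\\[1mm]
(\ell+\frac12,\,2\ell,\,\ell), & (2\ell,\,2\ell,\,\ell), & (\ell,\,2\ell-1,\,2\ell-1),
\end{array}
\end{equation}
where $\ell$ is determined by $w=\ell_1+\ell_2$. These are the six entries. \qed

\subsection{The Region $\cG$}

\begin{proposition} \label{prop:G}
For a regular solution in $\cG$, the quadruple $(p,q;a,b)$ is one of the three entries for $\cG$ in Table $\ref{tab:sol}$, up to symmetry.
\end{proposition}

\pf Put $\nu:=\alpha-\beta$ and $\epsilon:=w-\alpha$, so that $w=\nu+\beta+\epsilon$. The symmetry $(\alpha,\beta)\mapsto(w-\beta,w-\alpha)$ preserves $\cG$, fixes $\nu$, and exchanges $\beta$ with $\epsilon$. By \eqref{eqn:trig2}, the integer values of $\nu$ are partitioned into three progressions, two of which are given by $\beta\in\bZ$ and $\epsilon\in\bZ$. So
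\[
\beta=(j-\nu)/s,\qquad \epsilon=(k-\nu)/t,\qquad s,t\in\bN,\quad j,k\in\bZ.
\]
Where $\beta\in\bZ$ we have $\nu\in\bZ$ and $\epsilon\notin\bZ$, hence $w\notin\bZ$. Relations \eqref{eqn:exact} and \eqref{eqn:exact2} read
\[
A=-S_0\,\frac{\vG(1-\nu-\beta)\vG(1-\nu-\epsilon)}{\vG(\beta)\vG(\epsilon)}\,A^*,\qquad
A^*=-S_0^*\,\frac{\vG(\nu+\beta)\vG(\nu+\epsilon)}{\vG(1-\beta)\vG(1-\epsilon)}\,A.
\]
At $\beta=0$ we have $A=1/\vG(w)\ne0$, so $\vG(1-\nu-\beta)$ has a pole there. This means $j\ge1$. At $\beta=1$ we have $A^*\ne0$, so $\vG(\nu+\beta)$ has a pole there. This means $j\le s-1$. By symmetry $1\le k\le t-1$.

The moduli are $(3,3,3)$ or $(2,4,4)$. Up to symmetry this leaves
\[
(s,t;j,k)=(3,3;1,2),\quad (4,4;1,3),\quad (2,4;1,2).
\]
Solving $w=\nu+\beta+\epsilon$ for $\nu$ gives the three entries. \qed

\section{Existence and Proofs of the Theorems} \label{sec:exist}

\begin{lemma} \label{lem:exist}
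For each entry of Table $\ref{tab:sol}$, the function $f$ has an $r$-GPF for some $r>0$.
\end{lemma}

\pf {\it Regions $\cI$ and $\cJ$.} The six formulas are due to Ebisu \cite{Ebisu} and are displayed in \cite[\S2]{IK}.

{\it Regions $\cD$ and $\cF$.} For the nine entries in $\cD$, with $(\frac12,\frac12,3)$ doubled, \cite[Table 2]{I0} gives $f(w+1;\lambda)/f(w;\lambda)$ as an explicit rational function. Lemma \ref{lem:balanced} turns this into a GPF. By \cite[Theorem 2.2]{I2}, the reciprocal of a solution in $\cD$ with integers $p,q,r$ and $r-p-q\in2\bN$ is a solution in $\cF$, with argument $1-x$.

{\it Region $\cG$.} Apply Pfaff's transformation to the evaluations
\begin{align*}
F(2t,2t+\tfrac13;t+\tfrac56;-\tfrac18)&=\Big(\frac{16}{27}\Big)^t\frac{\vG(t+\frac56)\vG(\frac23)}{\vG(t+\frac23)\vG(\frac56)},\\
F(-t,-t+\tfrac12;2t+\tfrac32;-\tfrac13)&=\Big(\frac89\Big)^{2t}\frac{\vG(2t+\frac32)\vG(\frac43)}{\vG(2t+\frac43)\vG(\frac32)}
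\end{align*}
of \cite[\S2]{BF} and \cite[\S2.8, (53)]{Erdelyi}. This gives the first two entries. The third reduces to the second by the quadratic transformation \cite[\S2.11]{Erdelyi}
\[
F(\alpha,1-\alpha;w;x)=(1-x)^{w-1}F\big(\tfrac{w-\alpha}2,\tfrac{w+\alpha-1}2;w;4x(1-x)\big),\qquad x<\tfrac12,
\]
since $4x(1-x)=1/4$.

{\it Region $\cE$.} For large real $w$ we have
\[
f(w)=\frac{\vG(w)}{\vG(\ell_1)\vG(\ell_2)}\int_0^1t^{\ell_1-1}(1-t)^{\ell_2-1}(1-xt)^{\ell_3-1}\,dt.
\]
For the first column of \eqref{eqn:six}, where $x=1/2$, put $t=1-\cos\phi$. Up to an exponential factor in $w$, the integrand becomes $(\sin2\phi)^{2\ell-1}$ times $\cos(\phi/2)$ or $\sin(\phi/2)$, on $[0,\pi/2]$.

For the second column, an affine change $t\mapsto u$ takes $0,1,1/x$ to $2\cos(4\pi/5)$, $2\cos(2\pi/5)$, $2$. For the third column it takes them to the same points in reverse order. Put $u=2\cos\phi$, so that $(2-u)(u^2+u-1)^2=4\sin^2(5\phi/2)$. The integrand becomes
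\[
|\sin(5\phi/2)|^{2\ell-2}\sin\phi\qquad\mbox{or}\qquad|\sin(5\phi/2)|^{2\ell-1}\cos(\phi/2),
\]
taken between two consecutive zeros of $\sin(5\phi/2)$. All six integrals are thus instances of Cauchy's formula \cite[\S5.12]{DLMF}
\[
\int_0^\pi\sin^\mu\psi\,\cos(\nu\psi+\psi_0)\,d\psi=\frac{\pi\,\vG(\mu+1)\cos(\nu\pi/2+\psi_0)}{2^\mu\,\vG(1+\frac{\mu+\nu}2)\,\vG(1+\frac{\mu-\nu}2)},
\]
with constant $\nu$ and $\psi_0$. The gamma factors have positive rational slopes, so the multiplication formula gives an $r$-GPF. \qed

\noindent{\it Proof of Theorems $\ref{thm:main}$ and $\ref{thm:elem}$}.
For each piece of data in Theorem \ref{thm:elem}, $f$ is a nonzero rational function times an exponential, so it is a solution for every $r\ne0$. In item (1) this follows from Lemma \ref{lem:null}. In item (2) it follows from \eqref{eqn:gauss} and from \eqref{eqn:contig} with $b=1$; the latter gives $f=(w-1)/(1-x)$ for the first family. In item (3), $f$ is a rational function times $\{(1+\sqrt{1-x})/2\}^{-w}$ by \cite[Theorem 2.1]{I0}, and $f\not\equiv0$ by Lemma \ref{lem:ode}.(3).

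Conversely, take any solution. By Lemma \ref{lem:balanced}.(2) we may assume $r>0$, and by symmetry that it lies in one of the five regions. If it is not regular, it belongs to Theorem \ref{thm:elem}; in case (c) this is Lemma \ref{lem:c}. If it is regular, it is non-elementary by Proposition \ref{prop:exact}, and \S\ref{sec:class} leaves three possibilities.

The first is $\alpha+\beta\equiv1$ with $0\le p<1$, where $a\notin\bZ$ if $p=0$ because (a) fails. Lemma \ref{lem:scale} requires $r$ and $pr$ to be integers of the same parity. For these $r$, formula \eqref{eqn:bailey} gives an $r$-GPF at $x=1/2$. By Lemma \ref{lem:unique} no other $x$ occurs. This is item (1) of Theorem \ref{thm:main}.

The second is the conclusion of Lemma \ref{lem:line2}. By \eqref{eqn:gauss} and Lemma \ref{lem:scale} it gives item (2).

The third is that $(p,q;a,b)$ appears in Table \ref{tab:sol}. By Lemmas \ref{lem:exist} and \ref{lem:unique}, the tabulated $x$ yields a regular solution and no other $x$ does. It remains to find the scales from Lemma \ref{lem:scale}. In $\cG$ we have $S=\cos\pi w$, so they are all $r\in\bN$. In the other regions the top frequency of $S$ is $\pi(p^++q^+)$, where $p^+:=\max(p,0)$. So $r(1-p^+-q^+)$ must be an even integer. For the tabulated $r$ this number equals $2$, so only multiples of that $r$ can occur. The tabulated $r$ does satisfy $S(w+r)=(-1)^rS(w)$. This is immediate except for the triple $(\frac12,\frac12,3)$, where $a-b=\pm1/2$ and $S=-\frac12\cos\pi(\alpha+\beta)$. This gives item (3) and completes the proof. \qed

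Corollary \ref{cor:main} is read off from Theorem \ref{thm:main}.

\end{document}
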